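\documentclass[12pt]{amsart}
\usepackage{amsthm, amssymb, stmaryrd, fullpage}

\newtheorem{theorem}{Theorem}[subsection]
\numberwithin{equation}{theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem*{theorem*}{Theorem}

\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{hypothesis}[theorem]{Hypothesis}

\newcommand{\calA}{\mathcal{A}}
\newcommand{\calD}{\mathcal{D}}
\newcommand{\calE}{\mathcal{E}}
\newcommand{\calO}{\mathcal{O}}
\newcommand{\calR}{\mathcal{R}}
\newcommand{\frakp}{\mathfrak{p}}
\newcommand{\frakq}{\mathfrak{q}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\del}{\partial}
\newcommand{\Rbar}{\overline{R}}

\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Frac}{Frac}
\DeclareMathOperator{\Hom}{Hom}

\begin{document}

\title{A short proof of purity of the turning locus}
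\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Kedlaya proved that the turning locus of a flat meromorphic connection with
poles along a normal crossings divisor has pure codimension 2. His argument
passes through resolution of turning points and the convexity theory of
irregularity. We prove the theorem, in the same generality, by a direct
induction on the rank. The leading term of the connection along one polar
component has a characteristic polynomial. Goodness in codimension 2 prevents
the roots of this polynomial from all coming together at a point, and so the
connection splits there.
\end{abstract}

\maketitle

\section*{Introduction}

A connection on a formal punctured disc becomes, after ramification, a direct
sum of regular connections twisted by exponentials; this is the theorem of
Hukuhara, Levelt, and Turrittin. For a flat connection in several variables
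with poles along a normal crossings divisor, the corresponding notion is that
of a \emph{good formal structure} \cite{sabbah, kedlaya1, kedlaya2}. Such a
structure exists at a general point of the divisor, and the points at which it
fails to exist are called \emph{turning points}.

For example, the connection with solution $e^{y/x}$ has turning points along
$x=y=0$, where the numerator of $y/x$ meets the denominator. In rank 1 all
turning points arise in this way, so by Krull's principal ideal theorem they
form a set of pure codimension 2. In this paper we give an elementary proof
that the conclusion holds in every rank. The rest of the introduction states
the theorem, outlines the proof, and compares it with earlier work.

\subsection{Purity of the turning locus}

The following is the purity theorem of Kedlaya \cite[Theorem~2.3.1]{kedlaya3};
its terms are recalled in \S\ref{subsec:global}.

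\begin{theorem*}
Let $X$ be a nondegenerate differential scheme, let $Z$ be a normal crossings
divisor on $X$, and let $\calE$ be a $\nabla$-module over $\calO_X(*Z)$. Then
the turning locus of $\calE$ is a closed subset of $X$ of pure codimension $2$.
\end{theorem*}

That the turning locus is closed and nowhere dense in $Z$ was known from
\cite{kedlaya2}, and we quote this as \cite{kedlaya3} does. The point is to
exclude components of codimension 3 or more. In \cite[\S 2.2]{kedlaya3} this
is done by gluing the irregular values found on the punctured spectrum of a
local ring, and then showing that certain irregularity functions are linear.
That argument uses the convexity and decomposition theorems for these
functions \cite{kedlaya-xiao, kedlaya1}, the numerical criterion for good
formal structures \cite{kedlaya1}, and the resolution of turning points
\cite{kedlaya2}. Kedlaya suggested that the last of these might be avoidable
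\cite[Remark~2.3.3]{kedlaya3}. Our local argument uses none of them. Its
deepest input is Abhyankar's lemma.

\subsection{Splitting by the leading term}

Let $M$ be a flat connection over $k\llbracket x_1,\dots,x_n\rrbracket$ with
poles along $x_1\cdots x_m=0$, and suppose that $M$ is good at all points of
codimension at most 2. Twist $M$ to remove the irregular part of its
determinant. Let $a_j$ be the largest pole order of an irregular value along
$x_j=0$; after ramification it is an integer. If all the $a_j$ vanish, then
$M$ is regular. Suppose that $a_1>0$. The operator
\[
\Theta = x_1^{a_1}\cdots x_m^{a_m}\cdot x_1\frac{\del}{\del x_1}
\]
preserves a lattice $L$, and is linear on $L/x_1L$. Its characteristic
polynomial $\chi$ has coefficients in $k\llbracket x_2,\dots,x_n\rrbracket$.

The hypothesis says two things about $\chi$. Distinct roots can meet only
along the hyperplanes $x_2=0,\dots,x_m=0$, and on none of these do all the
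roots meet. By the first statement and Abhyankar's lemma, the nonzero
differences of roots are monomials times units, so one of them divides all
the others. By the second, that difference is a unit. Hence $\chi$ factors,
$M$ splits accordingly, and we may induct on the rank. Once $M$ is fully
decomposed, the goodness of the decomposition is the rank 1 statement above.

\subsection{Some related work}

Several of the ingredients have been used before.

\begin{itemize}
\item
Andr\'e proved the theorem for smooth $Z$ \cite[Corollaire~3.4.3]{andre}.
Splitting a connection by the eigenvalues of its leading term is the classical
method of Turrittin and Levelt. Our Lemma~\ref{L:splitting} is a variant of
the splitting lemma of van den Essen and Levelt \cite{essen-levelt}; see also
\cite[Lemme~2.2.1]{andre}. Finding the twist from the determinant is also
standard \cite[Remarque~2.5.3]{andre}.

\item
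The closest argument we know is due to Mochizuki
\cite[Proposition~2.1 and Lemma~2.2]{mochizuki}. He shows that a complex
analytic connection is good if, away from the crossings, it is unramified and
good with irregular values taken from a good system \emph{given in advance}.
His proof splits a lattice by an operator of the same form as $\Theta$. In our
situation no irregular values are given at the closed point, and
Lemmas~\ref{L:codim 1} and~\ref{L:closed point} make up for their absence.

\item
We construct $L$ as an intersection of lattices chosen at the generic points
of the polar divisor, as Malgrange does for his canonical lattice
\cite{malgrange}. We do not need $L$ to be canonical or locally free. Our
treatment of the roots of $\chi$ is the Abhyankar--Jung argument for
quasi-ordinary polynomials.

\item
The paper \cite{kedlaya3} goes on to study irregularity sheaves and functorial
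resolution of turning points. We do not revisit those parts; where they use
purity, they use only its statement. The same applies to the bound of Hu and
Teyssier on the number of components of a turning locus \cite{hu-teyssier}.
\end{itemize}

\section{Differential modules on formal polydiscs}

We first fix the local language and prove the few general lemmas that we need.

\subsection{Charts and covers}

\begin{defn} \label{D:chart}
A \emph{chart} is a complete regular local $\QQ$-algebra $A$ together with
the following data.
\begin{itemize}
\item
Elements $x_1,\dots,x_m$ forming part of a regular system of parameters,
called the \emph{polar parameters}.
\item
A finite $A$-module $\Delta$ with a Lie bracket, acting on $A$ by derivations
which preserve each ideal $x_jA$, such that
$[\del,f\del']=f[\del,\del']+\del(f)\del'$.
\end{itemize}
We require that for each $j$ there be an element $\theta_j\in\Delta$ with
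$\theta_j(x_j)=x_j$ and $\theta_j(A)\subseteq x_jA$.

Put $x=x_1\cdots x_m$ and $x^b=x_1^{b_1}\cdots x_m^{b_m}$. The units of
$A[x^{-1}]$ are the elements $ux^b$ with $u\in A^\times$ and $b\in\ZZ^m$.
Since $\theta_j(fx_j^{-s})=(\theta_j(f)-sf)x_j^{-s}$, if $\psi\in A[x^{-1}]$
has a pole along $x_j$, then so does $\theta_j(\psi)$.
\end{defn}

\begin{defn}
An \emph{extension} of charts is an injective ring homomorphism $A\to A_1$
such that the polar divisor of $A$ pulls back, as a set, to that of $A_1$, and
$\Delta_1=A_1\otimes_A\Delta$ compatibly with actions and brackets. There are
two basic examples.
\begin{itemize}
\item
For a prime $\frakp$ of $A$, the completed local ring $\widehat{A}_\frakp$ is
a chart, whose polar parameters are the $x_j$ lying in $\frakp$.
\item
A \emph{cover} of $A$ is a ring $A'=B[x_1^{1/h},\dots,x_m^{1/h}]$, where $B$ is
a finite \'etale local $A$-algebra and $h\geq 1$. It is a chart with polar
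parameters $x_j^{1/h}$, and $h\theta_j$ takes the place of $\theta_j$.
\end{itemize}
\end{defn}

\begin{lemma}[Abhyankar] \label{L:abhyankar}
Let $A$ be a complete regular local $\QQ$-algebra, and let $x_1,\dots,x_m$ be
part of a regular system of parameters. Every finite \'etale
$A[x^{-1}]$-algebra splits completely over $A'[x^{-1}]$ for some cover $A'$ of
$A$.
\end{lemma}
\begin{proof}
See \cite[Expos\'e~XIII, 5.2 and 5.3]{sga1}.
\end{proof}

In particular, for an extension $A\to A_1$, each cover of $A$ embeds over $A$
in a cover of $A_1$. The next lemma is well known; compare
\cite[Lemma~4.7]{bierstone-milman}.

\begin{lemma} \label{L:monomials}
With $A$ as in Lemma~\ref{L:abhyankar}, let $f_0,\dots,f_s\in A[x^{-1}]$ with
$s\geq1$. Suppose that $f_\alpha-f_\beta$ is a unit of $A[x^{-1}]$ whenever
$\alpha\neq\beta$. Then one of these differences generates the $A$-module
spanned by all of them.
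\end{lemma}
\begin{proof}
The module is spanned by the elements $f_\alpha-f_0$, so it suffices to show
that of any two of these, one divides the other. If not, then after removing
a common monomial factor they take the form $ux^c$ and $u'x^{c'}$, where
$u,u'\in A^\times$ and $c,c'\in\ZZ_{\geq0}^m$ are nonzero with disjoint
supports. Their difference is then a nonunit of $A$. It is divisible by no
$x_j$, because $A/x_jA$ is factorial. So it is not a unit of $A[x^{-1}]$,
contrary to hypothesis.
\end{proof}

\subsection{Decompositions}

\begin{defn} \label{D:regular}
A \emph{differential module} over a chart $A$ is a finite projective
$A[x^{-1}]$-module $M$ with an action of $\Delta$ which is $A$-linear in
$\Delta$, respects brackets, and satisfies the Leibniz rule. For
$\phi\in A[x^{-1}]$, let $E(\phi)$ be the free module on one generator $e$ with
$\del e=\del(\phi)e$.

A \emph{lattice} in $M$ is a finite $A$-submodule $L$ with $L[x^{-1}]=M$. We
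call $M$ \emph{regular} if it has a $\Delta$-stable lattice. This property
passes to extensions of charts, direct sums and summands, tensor and exterior
products, and internal Homs. (One usually asks for a free lattice; we return
to this in the appendix.)
\end{defn}

\begin{defn} \label{D:decomposition}
A \emph{decomposition} of $M$ is an isomorphism of differential modules
\begin{equation} \label{eq:decomposition}
M\otimes_A A'\cong\bigoplus_\alpha E(\phi_\alpha)\otimes\calR_\alpha
\end{equation}
over some cover $A'$ of $A$, where the $\calR_\alpha$ are regular of rank
$r_\alpha>0$ and the $\phi_\alpha\in A'[x^{-1}]$ are distinct modulo $A'$. The
$\phi_\alpha$ are its \emph{irregular values}. Distinctness can always be
achieved by grouping terms, because $E(\phi)$ is regular for $\phi\in A'$.

An element of $A'[x^{-1}]$ is \emph{good} if it lies in $A'$ or is the inverse
of an element of $A'$. This depends only on its class modulo $A'$. We call $M$
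\emph{balanced} if it has a decomposition in which all the
$\phi_\alpha-\phi_\beta$ are good, and \emph{good} if in addition all the
$\phi_\alpha$ are good. Decompositions, and both of these properties, pass to
extensions of charts.
\end{defn}

\begin{lemma} \label{L:unique}
Let $M$ have a decomposition \eqref{eq:decomposition}.
\begin{enumerate}
\item[(a)]
Any other decomposition over $A'$ has the same irregular values modulo $A'$.
\item[(b)]
Any direct summand of $M$ has a decomposition whose irregular values are among
the $\phi_\alpha$.
\end{enumerate}
\end{lemma}
\begin{proof}
We may assume that $A'=A$. We claim that if $\calR,\calR'$ are regular and
$\psi=\phi-\phi'\notin A$, then every morphism
$E(\phi)\otimes\calR\to E(\phi')\otimes\calR'$ is zero. Such a morphism is an
element $v$ of the regular module $\Hom(\calR,\calR')$ with
$\del v=\del(\psi)v$ for all $\del\in\Delta$. Choose $j$ such that $\psi$ has a
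pole along $x_j$, and let $L$ be the localization at $(x_j)$ of a stable
lattice. If $v\neq0$, let $s$ be maximal with $v\in x_j^sL$. Then
$\theta_jv\in x_j^sL$ but $\theta_j(\psi)v\notin x_j^sL$, which proves the
claim.

For (a), apply the claim to the identity of $M$. For (b), the claim shows that
the projector onto the summand preserves each $E(\phi_\alpha)\otimes\calR_\alpha$,
and so comes from a projector of $\calR_\alpha$.
\end{proof}

\subsection{Lattices}

We need two facts about operators which become linear modulo a parameter. The
first is proved by the usual Brauer--Nesbitt argument.

\begin{lemma} \label{L:independent}
Let $V$ be a discrete valuation ring with uniformizer $\pi$, and let $\Theta$ be
a derivation with $\Theta(V)\subseteq\pi V$ and $\Theta(\pi)\in\pi^2V$. Suppose
that $\Theta$ acts, with the Leibniz rule, on a finite-dimensional vector
space over $\Frac(V)$. Then the characteristic polynomial of $\Theta$ on
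$L/\pi L$ is the same for all $\Theta$-stable $V$-lattices $L$.
\end{lemma}
\begin{proof}
Suppose first that $L,L'$ are stable lattices with
$\pi L\subseteq L'\subseteq L$. Then $L/\pi L$ has a filtration with quotients
$L'/\pi L$ and $L/L'$, while $L'/\pi L'$ has one with quotients $L'/\pi L$ and
$\pi L/\pi L'$. The isomorphism $L/L'\to\pi L/\pi L'$ given by $\pi$ commutes
with $\Theta$, because $\Theta(\pi)L\subseteq\pi^2L\subseteq\pi L'$. So the two
polynomials agree. In general, the lattices $L'+\pi^sL$ for $s\in\ZZ$ connect
$L'$ to a multiple of $L$ by steps of this kind, and the multiples of $L$
connect that one to $L$.
\end{proof}

\begin{lemma} \label{L:splitting}
Let $M$ be a differential module over a chart $A$. Let $L$ be a lattice stable
under $x^a\Delta$, where $a\in\ZZ_{\geq0}^m$ and $a_1>0$. Let $\calA$ be the
ring of operators on $L$ generated by $A$ and $x^a\Delta$. If some $U\in\calA$
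acts on $L/x_1L$ as an idempotent other than $0$ and $1$, then $M$ is the
direct sum of two nonzero differential submodules.
\end{lemma}
\begin{proof}
Put $t=x_1$. As $\Delta$ preserves each ideal $x_jA$, we have
\[
[x^a\Delta,A]\subseteq x^aA,\qquad
[x^a\Delta,x^a\Delta]\subseteq x^{2a}\Delta,\qquad
[x^a\Delta,t]\subseteq tx^aA.
\]
Thus the commutator of two generators of $\calA$ lies in $t\calA$, and that of
a generator with $t$ lies in $t^2\calA$. It follows that each $t^s\calA$ is a
two-sided ideal, and that
\begin{equation} \label{eq:commutator}
[\calA,t^s\calA]\subseteq t^{s+1}\calA\qquad(s\geq0).
\end{equation}
In particular, $\calA$ preserves each $t^sL$, and $U^2-U$ carries $t^sL$ into
$t^{s+1}L$.

Put $U_0=U$ and $U_{i+1}=3U_i^2-2U_i^3$. Then $U_{i+1}-U_i$ is divisible by
$U_i^2-U_i$, and $U_{i+1}^2-U_{i+1}$ is divisible by $(U_i^2-U_i)^2$. Since $L$
is $t$-adically complete, the $U_i$ converge uniformly to an idempotent
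additive operator $\epsilon$ on $L$ which agrees with $U$ on $L/tL$.

Take any $Q\in\calA$. By \eqref{eq:commutator}, $\ad(U_i)^s(Q)$ carries $L$
into $t^sL$, hence so does $\ad(\epsilon)^s(Q)$. But
$\ad(\epsilon)^3=\ad(\epsilon)$ because $\epsilon$ is idempotent. Taking $s$ odd
and large gives $[\epsilon,Q]=0$. So $\epsilon$ commutes with $A$ and with
$x^a\Delta$, and extends to an idempotent endomorphism of the differential
module $M$ other than $0$ and $1$.
\end{proof}

\section{Purity of the turning locus}

We now prove the theorem, first over a power series ring and then on a scheme.

\subsection{The local argument} \label{subsec:local}

\begin{hypothesis} \label{H:local}
Throughout \S\ref{subsec:local}, let $R=k\llbracket x_1,\dots,x_n\rrbracket$ be
a chart with polar parameters $x_1,\dots,x_m$, where $k$ is a field. Assume
that $\theta_1,\dots,\theta_m$ commute in $\Delta$ and that $\theta_j$ acts on
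$R$ as $x_j\frac{\del}{\del x_j}$. Let $M$ be a differential module over $R$ of
rank $d>0$, and write $M_\frakp=M\otimes_R\widehat{R}_\frakp$. Assume that
\emph{$M_\frakp$ is balanced for every prime $\frakp$ of height at most $2$.}
\end{hypothesis}

This hypothesis survives replacing $R$ by a cover, twisting $M$ by some
$E(\phi)$, and, by Lemma~\ref{L:unique}(b), replacing $M$ by a nonzero direct
summand. We call $M$ \emph{normalized} if $\det M$ has a generator $e$ with
$\theta_je\in Re$ for all $j$. This too is preserved by covers.

\begin{lemma} \label{L:normalize}
\begin{enumerate}
\item[(a)]
There is $\phi\in R[x^{-1}]$ such that $M\otimes E(-\phi/d)$ is normalized.
\item[(b)]
If $M$ is normalized, then $\sum_\alpha r_\alpha\phi_\alpha\in A'$ for any
decomposition of any $M_\frakp$ over a cover $A'$ of $\widehat{R}_\frakp$.
\end{enumerate}
\end{lemma}
\begin{proof}
Since $R[x^{-1}]$ is factorial, $\det M$ has a generator $e$. Write
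$\theta_je=\omega_je$, and expand $\omega_j=\sum_{b\in\ZZ^m}\omega_{j,b}x^b$ with
$\omega_{j,b}\in k\llbracket x_{m+1},\dots,x_n\rrbracket$. As the $\theta_j$
commute, $b_i\omega_{j,b}=b_j\omega_{i,b}$. So for $b\neq0$ there is a unique
$c_b$ with $\omega_{j,b}=b_jc_b$ for all $j$. The series
$\phi=\sum_{b\neq0}c_bx^b$ lies in $R[x^{-1}]$ and satisfies
$\omega_j-\theta_j(\phi)=\omega_{j,0}\in R$. This proves (a).

For (b), take $e$ with all $\omega_j\in R$ and put
$\sigma=\sum r_\alpha\phi_\alpha$. Over $A'$, the rank 1 module
$E(-\sigma)\otimes\det M$ is regular. Along a polar parameter $x_j^{1/h}$ of
$A'$, a stable lattice is generated by $x_j^se$ for some $s\in\frac1h\ZZ$, and
$\theta_j$ multiplies this element by $s+\omega_j-\theta_j(\sigma)$. Hence
$\theta_j(\sigma)$ has no pole along $x_j$, and so neither does $\sigma$.
\end{proof}

\begin{defn} \label{D:a}
We measure pole orders on covers so that $x_j^{-1}$ has a pole of order 1
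along $x_j$. For $j=1,\dots,m$, let $a_j\in\QQ_{\geq0}$ be the largest pole
order of an irregular value of $M_{(x_j)}$.

If $\frakp$ has height 2 and contains $x_j$, then $a_j$ is also the largest
pole order along $x_j$ of an irregular value of $M_\frakp$. Indeed, if
$M_\frakp$ decomposes over $A'$, then the completed local ring of $A'$ at
$(x_j^{1/h})$ is an extension of both $A'$ and $\widehat{R}_{(x_j)}$, and
Lemma~\ref{L:unique}(a) applies over a cover of it.

Replacing $R$ by a cover multiplies $a=(a_1,\dots,a_m)$ by $h$, so we can
always arrange that $a\in\ZZ^m$.
\end{defn}

\begin{lemma} \label{L:lattice}
If $a\in\ZZ^m$, then $M$ has a lattice $L$, stable under $x^a\Delta$, such that
$L/x_jL$ is torsion-free over $R/x_jR$ for $j=1,\dots,m$.
\end{lemma}
\begin{proof}
Decompose $M_{(x_j)}$ over a cover $A_j$ of $\widehat{R}_{(x_j)}$. Choosing a
stable lattice in each $\calR_\alpha$ gives a lattice
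$L_j\subseteq M\otimes_RA_j$. It is stable under $x^a\Delta$, because
$x^a\del(\phi_\alpha)\in A_j$ for $\del\in\Delta$. Let $L$ be the set of
$v\in M$ whose image lies in $L_j$ for every $j$. Then $L$ is stable under
$x^a\Delta$ and $L[x^{-1}]=M$.

Embed $M$ as a direct summand of $R[x^{-1}]^N$. For $s$ large we have
$L_j\subseteq x_j^{-s}A_j^N$ for all $j$. Hence $L\subseteq x^{-s}R^N$, and $L$ is
finite. Finally, $x_j$ is a unit in $A_i$ for $i\neq j$, so $L/x_jL$ injects
into $L_j/x_jL_j$. On the latter, every element of $R\setminus x_jR$ acts
invertibly.
\end{proof}

\begin{defn} \label{D:chi}
In this definition and the next two lemmas, assume that $n\geq2$, that $M$ is
normalized, that $a\in\ZZ^m$, and that $a_1>0$. Take $L$ as in
Lemma~\ref{L:lattice}, and put
\[
\Rbar=R/x_1R,\qquad\Theta=x^a\theta_1.
\]
Then $\Theta$ acts $\Rbar$-linearly on $L/x_1L$. Let $\chi(T)$ be its
characteristic polynomial on $(L/x_1L)\otimes\Frac(\Rbar)$. Since $L/x_1L$ is
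finite and torsion-free and $\Rbar$ is normal, we have $\chi\in\Rbar[T]$, and
$\chi(\Theta)$ kills $L/x_1L$. Let $\chi_0\in\Rbar[T]$ be the monic polynomial
having the same roots as $\chi$, each with multiplicity 1.
\end{defn}

\begin{lemma} \label{L:codim 1}
Let $\frakq$ be a prime of $\Rbar$ of height $1$.
\begin{enumerate}
\item[(a)]
The reduction of $\chi$ modulo $\frakq$ has at least two distinct roots in an
algebraic closure of the residue field.
\item[(b)]
If $\frakq$ is none of $(x_2),\dots,(x_m)$, then it does not contain the
discriminant of $\chi_0$.
\end{enumerate}
\end{lemma}
\begin{proof}
The preimage $\frakp$ of $\frakq$ in $R$ has height 2. Choose a decomposition
of $M_\frakp$ with good differences, over a cover $A'$ of $\widehat{R}_\frakp$,
and put $\pi=x_1^{1/h}$. Then $A'/\pi A'$ is a discrete valuation ring
dominating $\Rbar_\frakq$. By Definition~\ref{D:a}, each $\phi_\alpha$ lies in
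$x^{-a}A'$. Hence $\Theta(\phi_\alpha)\in A'$; let $\lambda_\alpha$ be its class
modulo $\pi$.

Over $V=A'_{(\pi)}$ we have two $\Theta$-stable lattices. One is
$L\otimes_RV$. The other comes from stable lattices in the $\calR_\alpha$; as
$\pi$ divides $x^a$, the operator $\Theta$ acts modulo $\pi$ on its $\alpha$-th
summand by the scalar $\lambda_\alpha$. Lemma~\ref{L:independent} gives
\[
\chi(T)=\prod_\alpha(T-\lambda_\alpha)^{r_\alpha}
\qquad\text{in }(A'/\pi A')[T].
\]

For $\alpha\neq\beta$, goodness gives $\phi_\alpha-\phi_\beta=ux^{-b}$, where
$u$ is a unit of $A'$, $0\leq b_j\leq a_j$ if $x_j\in\frakp$, and $b_j=0$
otherwise. Since $\theta_1(u)\in\pi A'$,
\begin{equation} \label{eq:difference}
\lambda_\alpha-\lambda_\beta\equiv-b_1ux^{a-b}\pmod{\pi}.
\end{equation}
In the situation of (b), the only polar parameter in $\frakp$ is $x_1$. Then
\eqref{eq:difference} is zero if $b_1<a_1$ and is a unit if $b_1=a_1$. So
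distinct roots of $\chi$ differ by units of $A'/\pi A'$, which proves (b).

For (a), recall from Lemma~\ref{L:normalize}(b) that
$\sigma=\sum r_\alpha\phi_\alpha$ lies in $A'$. Some $\phi_\alpha$ has a pole,
so there are at least two irregular values. By Lemma~\ref{L:monomials}, we can
choose $\alpha,\beta$ so that $\phi_\alpha-\phi_\beta=ux^{-b}$ divides all the
differences. Then for every $\gamma$,
\[
d\cdot\phi_\gamma=\sigma+\sum_\delta r_\delta(\phi_\gamma-\phi_\delta)
\in x^{-b}A'.
\]
By Definition~\ref{D:a}, this forces $b_j=a_j$ whenever $x_j\in\frakp$. So
\eqref{eq:difference} is a unit, which proves (a).
\end{proof}

The next lemma carries us from codimension 2 to the closed point.

\begin{lemma} \label{L:closed point}
The reduction of $\chi$ modulo the maximal ideal of $\Rbar$ has at least two
distinct roots in an algebraic closure of $k$.
\end{lemma}
\begin{proof}
Put $y=x_2\cdots x_m$. By Lemma~\ref{L:codim 1}, $\chi_0$ has degree at least 2
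and its discriminant is a unit of $\Rbar[y^{-1}]$. By Lemma~\ref{L:abhyankar},
$\chi_0$ splits over $B[y^{-1}]$ for some cover $B$ of $\Rbar$. Its roots lie in
$B$ because $B$ is normal, and their differences are units of $B[y^{-1}]$. By
Lemma~\ref{L:monomials}, one difference $\mu$ divides all the others.

If $\mu$ were divisible by $x_j^{1/h}$ for some $j\in\{2,\dots,m\}$, then all
the roots would be congruent modulo $x_j^{1/h}$. This would contradict
Lemma~\ref{L:codim 1}(a) for $\frakq=(x_j)$. So $\mu$ is a unit of $B$.
\end{proof}

\begin{prop} \label{P:decomposition}
Under Hypothesis~\ref{H:local}, $M$ has a decomposition.
\end{prop}
\begin{proof}
For $n\leq2$ this is part of the hypothesis, so let $n\geq3$. We induct on
$d$. After a twist and a cover, $M$ is normalized and $a\in\ZZ^m$. If $a=0$,
then $M$ is regular by Lemma~\ref{L:lattice} and we are done. Otherwise,
relabel so that $a_1>0$ and adopt Definition~\ref{D:chi}.

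Make a finite extension of $k$ over which the reduction of $\chi$ splits,
extending scalars in $L$ as well. By Lemma~\ref{L:closed point} and Hensel's
lemma, $\chi=\chi'\chi''$ for two nonconstant monic polynomials generating the
unit ideal of $\Rbar[T]$. Choose $P\in R[T]$ whose image in $\Rbar[T]$ is $0$
modulo $\chi'$ and $1$ modulo $\chi''$. As $\chi(\Theta)$ kills $L/x_1L$, the
operator $P(\Theta)$ is idempotent there. It is neither $0$ nor $1$, since over
$\Frac(\Rbar)$ its rank is $\deg\chi''$.

By Lemma~\ref{L:splitting}, $M$ is the direct sum of two differential modules
of smaller rank. Both satisfy Hypothesis~\ref{H:local}, so both have
decompositions, and hence so does $M$.
\end{proof}

\begin{prop} \label{P:good}
If $M_\frakp$ is good for every prime $\frakp$ of height at most $2$, then $M$
is good.
\end{prop}
\begin{proof}
By Proposition~\ref{P:decomposition}, after replacing $R$ by a cover we may
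assume that $M$ decomposes over $R$ itself. Let $\psi\notin R$ be one of the
$\phi_\alpha$ or $\phi_\alpha-\phi_\beta$. Write $\psi=g/x^b$ in lowest terms,
and choose $j$ with $b_j>0$. We must show that $g$ is a unit.

If it is not, let $\frakp$ be a minimal prime over $(g,x_j)$. It has height 2.
By Lemma~\ref{L:unique}(a), $\psi$ is good in some cover $A'$ of
$\widehat{R}_\frakp$. As $\psi$ has a pole along $x_j$, this means that $g$
divides $x^b$ in $A'$. By faithful flatness, $g$ divides $x^b$ in $R_\frakp$.
This is impossible, because $g$ lies in $\frakp$ and is coprime to $x^b$.
\end{proof}

\subsection{Passage to schemes} \label{subsec:global}

We recall the setting of \cite{kedlaya2, kedlaya3} and deduce the theorem.

\begin{defn} \label{D:global}
Let $X$ be a noetherian separated excellent $\QQ$-scheme, with a coherent sheaf
$\calD_X$ carrying a Lie bracket and acting on $\calO_X$ by derivations. It is
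a \emph{nondegenerate differential scheme} if each $\calO_{X,z}$ has a regular
system of parameters $y_1,\dots,y_n$ for which there are commuting
$\del_1,\dots,\del_n\in\calD_{X,z}$ with $\del_i(y_j)=\delta_{ij}$.

Let $Z$ be a normal crossings divisor on $X$, not necessarily simple or
reduced. An element of $\calD_X$ is \emph{logarithmic} if it preserves the
ideal of $Z$. A \emph{$\nabla$-module} over $\calO_X(*Z)$ is a locally free
module $\calE$ of finite rank with an integrable action of $\calD_X$.

A \emph{good formal structure} for $\calE$ at $z$ is an isomorphism
$\calE_z\otimes S\cong\bigoplus E(\phi_\alpha)\otimes\calR_\alpha$ of the
following kind. The ring $S$ is nonzero and finite \'etale over
$\widehat{\calO}_{X,z}(*Z)$; let $S_0$ be the integral closure of
$\widehat{\calO}_{X,z}$ in $S$. Each $\calR_\alpha$ has a free $S_0$-lattice
stable under the logarithmic derivations. Each $\phi_\alpha$ and each
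$\phi_\alpha-\phi_\beta$ lies in $S_0$ or is the inverse of an element of $S_0$.
The \emph{turning locus} is the set of points at which no such structure
exists.
\end{defn}

\begin{remark} \label{R:background}
We take two foundational facts about this definition from \cite{kedlaya2}, as
does \cite{kedlaya3}. Neither is used in \S\ref{subsec:local}.
\begin{enumerate}
\item[(a)]
We have completed $\calO_{X,z}$ at its maximal ideal. Completing instead along
the intersection of the components of $Z$ through $z$, as in the wording of
\cite[Definition~2.1.3]{kedlaya3}, gives the same turning locus
\cite[\S\S 4.4, 5.1]{kedlaya2}.
\item[(b)]
The turning locus is a closed, nowhere dense subset of $Z$
\cite[Proposition~5.1.4]{kedlaya2}.
\end{enumerate}
\end{remark}

\begin{defn} \label{D:chart at z}
We attach a chart to a point $z\in X$ as follows. By Taylor's formula,
$\widehat{\calO}_{X,z}=k\llbracket y_1,\dots,y_n\rrbracket$, where $k$ is the
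joint kernel of the $\del_i$. After a finite extension of $k$ and a change of
variables, we obtain a ring $R=k\llbracket x_1,\dots,x_n\rrbracket$ on which $Z$
has support $x_1\cdots x_m=0$. The $\frac{\del}{\del x_i}$ are $R$-linear
combinations of the $\del_i$. Viewed in this way as elements of
$R\otimes\calD_{X,z}$, they commute, since their brackets lie in the span of
the $\del_i$ and act trivially on $R$.

Let $\Delta$ consist of the logarithmic elements of $R\otimes\calD_{X,z}$, and
put $\theta_j=x_j\frac{\del}{\del x_j}$. This makes $R$ a chart as in
Hypothesis~\ref{H:local}. By flatness, $\Delta$ is generated by the logarithmic
elements of $\calD_{X,z}$.
\end{defn}

\begin{theorem} \label{T:purity}
With notation as in Definition~\ref{D:global}, every turning point of $\calE$
is a specialization of a turning point of codimension at most $2$ in $X$.
Consequently, the turning locus is a closed subset of $X$ of pure
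codimension~$2$.
\end{theorem}
\begin{proof}
Let $z\in X$, and suppose that $\calE$ has a good formal structure at every
point of codimension at most 2 which specializes to $z$. Let $R$ be the chart
at $z$ and put $M=\calE_z\otimes R$; we may assume that $M\neq0$.

Let $\frakp$ be a prime of $R$ of height at most 2. By flatness, its image $w$
in $X$ has codimension at most 2, so there is a good formal structure at $w$
over some ring $S$. By Lemma~\ref{L:abhyankar}, the homomorphism
$\widehat{\calO}_{X,w}\to\widehat{R}_\frakp$ extends to a homomorphism
$S\to A'[x^{-1}]$ for some cover $A'$ of $\widehat{R}_\frakp$. This carries $S_0$
into $A'$, so by base change $M_\frakp$ is good.

By Proposition~\ref{P:good}, $M$ is good. By Lemma~\ref{L:free}, after a
further cover the regular factors of its decomposition have free stable
lattices. Thus $\calE$ has a good formal structure at $z$, which proves the
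first assertion.

By Remark~\ref{R:background}(b), the turning locus is closed and its components
have codimension at least 2. The first assertion, applied to their generic
points, shows that they have codimension exactly 2.
\end{proof}

\appendix
\section{Free lattices in regular modules}
\setcounter{theorem}{0}

It remains to reconcile the lattices of Definition~\ref{D:regular} with the
free ones of Definition~\ref{D:global}. This is part of the classical theory
of regular connections \cite{deligne, gerard-levelt}; see also
\cite[Theorem~4.1.4]{kedlaya1}. We include a direct proof.

\begin{lemma} \label{L:free}
Let $R=k\llbracket x_1,\dots,x_n\rrbracket$ be a cover of the chart in
Definition~\ref{D:chart at z}, and let $M$ be a regular differential module
over $R$. After a finite extension of $k$, $M$ has a free $\Delta$-stable
lattice.
\end{lemma}
\begin{proof}
Write $\del_i$ for $\frac{\del}{\del x_i}$. If $\del_i$ acts on a finite
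$R$-module $N$ with the Leibniz rule, then the Taylor operator
$\sum_s(-x_i)^s\del_i^s/s!$ projects $N$ onto $\ker\del_i$, with kernel $x_iN$.
So the joint kernel of any commuting family of the $\del_i$ maps
isomorphically onto the quotient of $N$ by the corresponding $x_i$, and
generates $N$.

Before passing to the cover, apply this to the module of elements of
$R\otimes\calD_{X,z}$ which kill every $x_i$, with the $\del_i$ acting by
brackets. We find that $\Delta$ is generated by
$\theta_1,\dots,\theta_m,\del_{m+1},\dots,\del_n$, together with elements $\xi$
which kill every $x_i$ and commute with these $n$ elements. This description
persists on the cover.

Let $L$ be a stable lattice, and let $L^0$ be the joint kernel of
$\del_{m+1},\dots,\del_n$ on $L$. It generates $L$ and is finite over
$R^0=k\llbracket x_1,\dots,x_m\rrbracket$. Let $I$ be the maximal ideal of $R^0$,
and enlarge $k$ to contain the eigenvalues of the $\theta_j$ on $L^0/IL^0$. Each
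joint eigenvalue on $I^sL^0/I^{s+1}L^0$ is a joint eigenvalue on $L^0/IL^0$ plus
a vector in $\ZZ_{\geq0}^m$ with sum $s$. A given eigenvalue therefore occurs
for only finitely many $s$. By completeness, every generalized joint
eigenvector in $L^0/IL^0$ lifts to one in $L^0$.

For $\lambda\in k^m$, let $V_\lambda\subseteq M$ consist of the elements killed
by $\del_{m+1},\dots,\del_n$ and by a power of each $\theta_j-\lambda_j$. We have
shown that the $V_\lambda$ generate $M$. Let $V$ be the direct sum of the
$V_\lambda$ over a set of representatives of $k^m/\ZZ^m$. Since
$x^bV_\lambda=V_{\lambda+b}$, the map $R[x^{-1}]\otimes_kV\to M$ is surjective.

Suppose that it is not injective. Then its kernel meets $R\otimes_kW$ in a
nonzero submodule $N$, for some finite-dimensional subspace
$W=\bigoplus W_\lambda$ of $V$ stable under the $\theta_j$. By the first
paragraph, $N$ contains a nonzero element of $R^0\otimes_kW$. The subspaces
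$x^b\otimes W_\lambda$ of $R^0\otimes_kW$ are generalized eigenspaces with
distinct eigenvalues $\lambda+b$, and $N$ is closed and stable under the
$\theta_j$. So $N$ contains a nonzero element $x^b\otimes w$, which is absurd.

Hence $R\otimes_kV$ is a free lattice in $M$, stable under the $\theta_j$ and
$\del_{m+1},\dots,\del_n$. Each remaining generator $\xi$ preserves $k$, and the
identity
\[
(\theta_j-\lambda_j)^{s+1}\xi
=\xi(\theta_j-\lambda_j)^{s+1}+(s+1)\,\xi(\lambda_j)\,(\theta_j-\lambda_j)^s
\]
shows that it preserves each $V_\lambda$. So $R\otimes_kV$ is $\Delta$-stable.
\end{proof}

\begin{thebibliography}{99}

\bibitem{andre}
Y. Andr\'e, Structure des connexions m\'eromorphes formelles de plusieurs
variables et semi-continuit\'e de l'irr\'egularit\'e,
\textit{Invent. Math.} \textbf{170} (2007), 147--198.

\bibitem{bierstone-milman}
E. Bierstone and P. D. Milman, Semianalytic and subanalytic sets,
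\textit{Publ. Math. IH\'ES} \textbf{67} (1988), 5--42.

\bibitem{deligne}
P. Deligne, \textit{\'Equations diff\'erentielles \`a points singuliers
r\'eguliers}, Lecture Notes in Math. 163, Springer, 1970.

\bibitem{essen-levelt}
A. R. P. van den Essen and A. H. M. Levelt, Irregular singularities in several
variables, \textit{Mem. Amer. Math. Soc.} \textbf{40} (1982), no.~270.

\bibitem{gerard-levelt}
R. G\'erard and A. H. M. Levelt, Sur les connexions \`a singularit\'es
r\'eguli\`eres dans le cas de plusieurs variables,
\textit{Funkcial. Ekvac.} \textbf{19} (1976), 149--173.

\bibitem{sga1}
A. Grothendieck, \textit{Rev\^etements \'etales et groupe fondamental (SGA 1)},
Lecture Notes in Math. 224, Springer, 1971.

\bibitem{hu-teyssier}
H. Hu and J.-B. Teyssier, Cohomological boundedness for flat bundles on
surfaces and applications, arXiv:2204.14230.

\bibitem{kedlaya1}
K. S. Kedlaya, Good formal structures for flat meromorphic connections, I:
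Surfaces, \textit{Duke Math. J.} \textbf{154} (2010), 343--418.

\bibitem{kedlaya2}
K. S. Kedlaya, Good formal structures for flat meromorphic connections, II:
Excellent schemes, \textit{J. Amer. Math. Soc.} \textbf{24} (2011), 183--229.

\bibitem{kedlaya3}
K. S. Kedlaya, Good formal structures for flat meromorphic connections, III:
Irregularity and turning loci, \textit{Publ. Res. Inst. Math. Sci.}
\textbf{57} (2021); arXiv:1308.5259. Numbering follows the version of
February 16, 2019.

\bibitem{kedlaya-xiao}
K. S. Kedlaya and L. Xiao, Differential modules on $p$-adic polyannuli,
\textit{J. Inst. Math. Jussieu} \textbf{9} (2010), 155--201.

\bibitem{malgrange}
B. Malgrange, Connexions m\'eromorphes, II: Le r\'eseau canonique,
\textit{Invent. Math.} \textbf{124} (1996), 367--387.

\bibitem{mochizuki}
T. Mochizuki, Rescalability of integrable mixed twistor $D$-modules,
arXiv:2108.03843.

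\bibitem{sabbah}
C. Sabbah, \'Equations diff\'erentielles \`a points singuliers irr\'eguliers et
ph\'enom\`ene de Stokes en dimension 2, \textit{Ast\'erisque} \textbf{263}
(2000).

\end{thebibliography}

\end{document}
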